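\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\FO}{\mathit{FO}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\BC}{\mathit{BC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\zd}{\mathsf{zd}}
\newcommand{\dy}{\mathsf{dp}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\add}{\mathit{add}}
\newcommand{\prev}{\mathit{prev}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\EX}{\mbox{\large$\exists$}}
\newcommand{\FA}{\mbox{\large$\forall$}}
\newcommand{\ex}{\mbox{\scriptsize$\exists$}}
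\newcommand{\fa}{\mbox{\scriptsize$\forall$}}

\begin{document}

\title{Positive First-Order Closures\\ and Pumping in Height Fragments\\ of Picture Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which set quantifiers of monadic second-order logic over pictures can
be replaced by a prefix of first-order quantifiers. Matz proved that, over
alphabets with more than one letter, level $\Sigma_{k+1}$ of the alternation
hierarchy is not contained in the first-order closure of $\Sigma_k$. We
strengthen this in two ways. First, some $\Pi_k$-definable picture language
cannot be defined by a first-order prefix followed by a $\Sigma_k$-formula.
Second, $\Delta_{k+1}$ is not contained in the first-order closure of
$\Sigma_k$ even over a singleton alphabet, which answers a question of Matz.
The prefix may also use regular quantifiers (monotone ones in the first result).

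The proofs bound the growth of two complexity measures of height fragments.
They combine a pumping lemma for quantifier prefixes with a recent technique
for the monoid of binary relations.

We also locate the limit of such results. If one more block of existential set
quantifiers is allowed in front, then a separation from full monadic
second-order logic over pictures follows from $\NP\neq\mathrm{co}\NP$ and
implies that nondeterministic linear time is not closed under complement.

\paragraph{Keywords:} Picture languages, monadic second-order logic,
first-order closure, regular quantifiers, monoid of binary relations
\end{abstract}

\tableofcontents

\section{Introduction}

The levels $\Sigma_k$, $\Pi_k$, $\Delta_k$ of the alternation hierarchy of
monadic second-order logic (MSO) count blocks of set quantifiers, and they
require that all set quantifiers come first. The hierarchy is strict over
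pictures \cite{MT97,Sch97,MST02}. Its levels are not closed under first-order
quantification, which led Ajtai, Fagin, and Stockmeyer \cite{AFS00} to study
classes in which first-order quantifiers may precede set quantifiers.

Write $\EX,\FA$ for set quantifiers and $\ex,\fa$ for first-order quantifiers.
The \emph{positive first-order closure} $\FO^+(\Sigma_k)$ consists of the
formulas with a prefix of the form
\[
\{\ex,\fa\}^*\ \underbrace{\EX^*\,\FA^*\,\EX^*\cdots}_{k\text{ blocks}}\ \{\ex,\fa\}^*.
\]
The \emph{first-order closure} $\FO(\Sigma_k)$ allows negation between the
leading quantifiers as well. For pictures, the strongest separation from these
classes that we know of is due to Matz. It is obtained by bounding the group
complexity of syntactic monoids.

\begin{theorem}[{\cite[Theorem~2.10, Corollary~2.11]{Mat12}}]\label{th:matz}
For $k\geq1$, the classes $\Sigma_k$ and $\FO(\Sigma_k)$ have $k$-fold
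exponential group complexity. Hence $\Sigma_{k+1}\not\subseteq\FO(\Sigma_k)$
over pictures with a four-letter alphabet.
\end{theorem}

Matz remarks that two letters suffice and asks whether one does. For one letter,
the known result is $\Sigma_{k+2}\not\subseteq\FO(\Sigma_k)$ \cite{Mat99}.

More is known for unrestricted graphs. Building on \cite{Mar99,JM01}, Keisler
and Lotfallah proved the following.

\begin{theorem}[\cite{KL04}]\label{th:kl}
Over finite graphs, $\Pi_k\not\subseteq\FO^+(\Sigma_k)$,
$\Sigma_k\not\subseteq\FO(\Delta_k)$, and
$\Delta_{k+1}\not\subseteq\FO(\Sigma_k)$ for every $k\geq1$.
\end{theorem}

Their witnesses are obtained by wiring together many copies of given graphs, and
they are not pictures.

We prove all three separations over pictures (Corollary~\ref{cor:sep}). The first
two need two letters, and the third needs only one. Each of them implies the
separation in Theorem~\ref{th:matz}, and the third answers Matz's question.
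Together they make every inclusion in Figure~\ref{fig:hasse} strict. Our lower
bounds also cover prefixes with regular quantifiers, which can count modulo a
constant or multiply in any fixed finite group. For the first separation these
quantifiers must be monotone, as otherwise they would supply negation.

\begin{figure}[tb]
\centering
\begin{tikzpicture}
\node (a) at (0,0) {$\FO(\Delta_k)$};
\node (b) at (-2.2,1.2) {$\FO^+(\Sigma_k)$};
\node (c) at (2.2,1.2) {$\FO^+(\Pi_k)$};
\node (d) at (0,2.4) {$\FO(\Sigma_k)$};
\node (e) at (0,3.6) {$\FO(\Delta_{k+1})$};
\draw (a)--(b)--(d)--(e);
\draw (a)--(c)--(d);
\draw[dashed] (b)--(c);
\end{tikzpicture}
\caption{First-order closures over pictures. All inclusions are strict, and the
dashed line joins incomparable classes.}
\label{fig:hasse}
\end{figure}

Matz also asks whether all of MSO can be written with one additional existential
block in front of $\FO(\Sigma_1)$ \cite[Problem~5.2]{Mat12}. We do not settle
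this. For pictures, we place it between two open problems of complexity theory
(Theorem~\ref{th:limit}).

Like \cite{MT97,Mat12}, we read the pictures of height $m$ as words and measure
how the resulting word language grows with $m$. Group complexity cannot yield
our results: it is invariant under complementation, and it is at most one over a
singleton alphabet. We use two other measures and control both by one pumping
lemma. For the first separation, the word to be pumped is found by a technique
that is not ours. It comes from the recent lower bounds for two-way automata in
\cite{OAI26a,OAI26b}, and Section~\ref{sec:relations} adapts it to our purpose.

\section{Basic Notions}

\subsection{Pictures and Formulas}

We work in the setting of \cite{Mat12}. An alphabet has the form
$\Gamma=\{0,1\}^J$ with $J$ finite; $J=\emptyset$ gives the singleton alphabet.
A \emph{picture} of height $m\geq1$ and length $n\geq1$ is an $m\times n$ array
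over $\Gamma$. Rows and columns are numbered from $0$, starting at the top left.
Formulas speak about positions by means of the vertical and horizontal successor
relations $S_1$ and $S_2$. The letters supply the values of the free set
variables $X_j$ ($j\in J$). The value of a free first-order variable is recorded
by a \emph{mark} on one position.

A picture of height $m$ is a word over $\Gamma^m$ whose letters are its columns.
Juxtaposition denotes concatenation of such words, and we admit the empty word
as a factor. The \emph{height-$m$ fragment} $L[m]$ of a picture language $L$ is
the word language formed by its pictures of height $m$.

\subsection{Quantifier Alternation Classes}

We identify formulas that are equivalent over pictures. A $\Sigma_k$-formula has
$k$ alternating blocks of set quantifiers, the first one existential, followed
by a first-order formula. $\Pi_k$ consists of their negations, and
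$\Delta_k=\Sigma_k\cap\Pi_k$. For a formula class $\cF$, let
\begin{itemize}
\item $\BC(\cF)$ be its closure under boolean connectives,
\item $\FO^+(\cF)$ be its closure under $\wedge$, $\vee$, $\exists x$, $\forall x$,
\item $\FO(\cF)=\FO^+(\BC(\cF))$, and
\item $\Sigma_1(\cF)$ be its closure under $\wedge$, $\vee$, $\exists X$.
\end{itemize}
Let $\Pi^0_0(\Delta_1)=\Delta_1$, and let $\Pi^0_{j+1}(\Delta_1)$ be the closure
of $\BC(\Pi^0_j(\Delta_1))$ under $\wedge$, $\vee$, $\forall x$. Since elements
can be simulated by singleton sets, $\Pi^0_j(\Delta_1)\subseteq\Pi_j$ for
$j\geq1$. Thus
\[
\Sigma_1(\Pi^0_{k-1}(\Delta_1))\subseteq\Sigma_k\qquad(k\geq1).
\]

\begin{remark}\label{rem:unique}
If a first-order condition determines a tuple of sets uniquely, the tuple may be
quantified either existentially or universally. So first-order statements about
it are in $\Delta_1$. This applies to the row and the column of a position, and
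to the run of a deterministic automaton along the top row or the leftmost column
(cf.\ \cite[Proposition~3.2]{Mat12}).
\end{remark}

In particular, every regular property of the top row, with sets and top-row
positions as parameters, is in $\Delta_1$. We call such properties
\emph{horizontal}.

\subsection{Regular Quantifiers}

The following quantifiers are essentially the monoidal quantifiers of
\cite{BIS90}. Let $K$ be a regular language over $\{0,1\}^r$, and let
$\psi_1,\dots,\psi_r$ be formulas. Let the variable $z$ run through a picture
column by column, each column from top to bottom, and list the vectors of truth
values of $\psi_1,\dots,\psi_r$. The result is the \emph{truth word}. The formula
\[
\mathcal{Q}_K z\,(\psi_1,\dots,\psi_r)
\]
holds iff the truth word is in $K$. The quantifier is \emph{monotone} if $K$ is
closed under changing a component of a letter from $0$ to $1$. For example,
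$\exists z$ and $\forall z$ are monotone regular quantifiers, and modular counting
quantifiers are regular.

Let $\Reg^+(\cF)$ be the closure of $\cF$ under $\wedge$, $\vee$, and monotone
regular quantifiers. Let $\Reg(\cF)$ be its closure under boolean connectives and
all regular quantifiers. Clearly $\FO^+(\cF)\subseteq\Reg^+(\cF)$ and
$\FO(\cF)\subseteq\Reg(\cF)$.

\begin{remark}\label{rem:neg}
If $\Theta$ is a set of formulas, then
$\Reg(\Theta)=\Reg^+(\Theta\cup\{\neg\theta\mid\theta\in\Theta\})$. In
particular, $\Reg(\Delta_k)\subseteq\Reg^+(\Sigma_k)$.
\end{remark}

\begin{proof}
Only ``$\subseteq$'' needs an argument. Translate each formula together with its
negation, by induction. Negating $\mathcal{Q}_K$ amounts to complementing $K$.
For a word $\omega$ over $\{0,1\}^r$, let $\overline\omega$ be its bitwise
complement. Let $K'$ be the upward closure of
$\{(\omega,\overline\omega)\mid\omega\in K\}$, a regular language over
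$\{0,1\}^{2r}$. Then $(\omega,\overline\omega)\in K'$ iff $\omega\in K$. So
$\mathcal{Q}_Kz\,(\psi_1,\dots,\psi_r)$ is equivalent to
$\mathcal{Q}_{K'}z\,(\psi_1,\dots,\psi_r,\neg\psi_1,\dots,\neg\psi_r)$.
\end{proof}

\subsection{Height Fragment Technique and Results}

For a finite set $H$, let $B(H)$ be the monoid of binary relations on $H$,
composed from left to right. Its identity is $I_H$. We write $B_N$ for
$B(\{0,\dots,N-1\})$.

\begin{definition}
The \emph{zero-test dimension} $\zd(K)$ of a word language $K$ is the supremum of
the numbers $N\geq1$ for which there are non-empty words $p_R$ ($R\in B_N$) such
that
\[
p_{R_1}\cdots p_{R_r}\in K\iff R_1\cdots R_r=\emptyset
\]
for all $r\geq1$ and $R_1,\dots,R_r\in B_N$. It is $0$ if there is no such $N$.

The \emph{dyadic period} $\dy(K)$ of a regular language $K\subseteq a^*$ is the
largest power of two that divides the least eventual period of
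$\{n\mid a^n\in K\}$.
\end{definition}

Let $\exp_0(m)=m$ and $\exp_{k+1}(m)=2^{\exp_k(m)}$. A formula class is
\emph{at most $k$-fold exponential} with respect to a measure if, for each
language $L$ it defines, there is $c$ such that $L[m]$ has measure at most
$\exp_k(cm)$ for all $m$. It is \emph{at least $k$-fold exponential} if it
defines some $L$ such that $L[m]$ has measure at least $\exp_k(m)$ for all $m$.

Our main results are the next two theorems. They are proved in
Sections~\ref{sec:expr} and~\ref{sec:nonexpr}.

\begin{theorem}\label{th:zd}
Let $k\geq1$. With respect to zero-test dimension, $\Reg^+(\Sigma_k)$ is at most
$(k-1)$-fold exponential, whereas $\Pi_k$ is at least $k$-fold exponential,
already over the alphabet $\{0,1\}$.
\end{theorem}

Thus every class between $\Pi_k$ and $\Reg^+(\Sigma_{k+1})$ has exactly $k$-fold
exponential growth.

\begin{theorem}\label{th:dp}
Let $k\geq1$. Over the singleton alphabet, every class between $\Delta_k$ and
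$\Reg(\Sigma_k)$ is both at most and at least $k$-fold exponential with respect
to dyadic period.
\end{theorem}

\begin{corollary}\label{cor:sep}
Let $k\geq1$.
\begin{enumerate}
\item Over the alphabet $\{0,1\}$, we have $\Pi_k\not\subseteq\Reg^+(\Sigma_k)$
and $\Sigma_k\not\subseteq\Reg(\Delta_k)$.
\item Over the singleton alphabet, we have
$\Delta_{k+1}\not\subseteq\Reg(\Sigma_k)$.
\end{enumerate}
In particular, these statements hold with $\FO$ in place of $\Reg$.
\end{corollary}

\begin{proof}
For each $c$, the function $\exp_{j+1}(m)$ eventually exceeds $\exp_j(cm)$. This
gives the first and the last statement. The class $\Reg(\Delta_k)$ is closed under
negation and contained in $\Reg^+(\Sigma_k)$, so it cannot contain $\Sigma_k$.
\end{proof}

It follows that a first-order prefix never creates a new inclusion between levels.

\begin{corollary}\label{cor:all}
Let $\mathcal C$ and $\mathcal D$ be any two of the classes $\Delta_k$, $\Sigma_k$,
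$\Pi_k$, $\BC(\Sigma_k)$ with $k\geq1$. Over the alphabet $\{0,1\}$, we have
$\mathcal C\subseteq\FO^+(\mathcal D)$ iff $\mathcal C\subseteq\mathcal D$.
\end{corollary}

\begin{proof}
If $\mathcal C\not\subseteq\mathcal D$, then for some $k$ one of three cases holds:
$\Pi_k\subseteq\mathcal C$ and $\mathcal D\subseteq\Sigma_k$; or the dual of this;
or $\Delta_{k+1}\subseteq\mathcal C$ and $\mathcal D\subseteq\BC(\Sigma_k)$. Apply
Corollary~\ref{cor:sep}. Its second part carries over to $\{0,1\}$ by restriction
to all-zero pictures.
\end{proof}

The last result, proved in Section~\ref{sec:limit}, concerns an additional outer
block of set quantifiers. Here $\NTIME(n)$ denotes linear time on nondeterministic
multitape Turing machines.

\begin{theorem}\label{th:limit}
\begin{enumerate}
\item If $\NP\neq\mathrm{co}\NP$, then some MSO-definable picture language is not
$\Sigma_1(\FO(\Sigma_1))$-definable.
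\item If $\NTIME(n)$ is closed under complement, then every MSO-definable picture
language is $\Sigma_1(\FO(\Delta_1))$-definable.
\end{enumerate}
\end{theorem}

\section{Expressibility Results}\label{sec:expr}

This section proves the ``at least'' parts of Theorems~\ref{th:zd}
and~\ref{th:dp}. We identify a top-row position with its column number, and the
variables $x,y,x',y'$ range over the top row.

\subsection{Counters}

Let $f_1(m)=2^m$ and $f_{i+1}(m)=f_i(m)\,2^{f_i(m)}$. Then $f_i(m)$ is a power of
two and $f_i(m)\geq\exp_i(m)$. We omit the argument, which is always the height.
The \emph{$i$-block} number $a$ consists of the top-row positions $x$ with
$\lfloor x/f_i\rfloor=a$. The last $i$-block may be incomplete.

Iterated counters are the basic tool of \cite{Sch97,MST02}. We need a version that
works for pictures of every length.

\begin{lemma}\label{lem:count}
For every $i\geq1$ there are $\Pi^0_{i-1}(\Delta_1)$-formulas $\gamma_i$ and
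$\eq_i(x,y)$ with free set variables $C_1,E_1,\dots,C_i,E_i$ such that every picture
has an assignment satisfying $\gamma_i$, and under every such assignment
\[
x\in E_i\iff x\equiv-1\pmod{f_i},\qquad
\eq_i(x,y)\iff x\equiv y\pmod{f_i}.
\]
\end{lemma}

\begin{proof}
The first-order formula $\gamma_1$ says that $C_1$ misses column $0$ and that, from
each column to the next, the top bit of $C_1$ changes, while any other bit changes
iff the bit above it changes from $1$ to $0$. So column $j$ of $C_1$ spells
$j\bmod 2^m$ in binary. Further, $\gamma_1$ says that a position is in $E_1$ iff it
is in $C_1$ and the position below it, if any, is in $E_1$. So $x\in E_1$ iff column
$x$ consists of ones.

Exactly one union of rows agrees with $C_1$ on column $x$. Let $\eq_1(x,y)$ say that
this set also agrees with $C_1$ on column $y$. It is in $\Delta_1$ by
Remark~\ref{rem:unique}.

Suppose level $i$ is constructed. Let $\prev(x,y)$ say that $x$ lies in the $i$-block
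immediately before that of $y$; given $E_i$, this is horizontal. Let $\gamma_{i+1}$ be
the conjunction of $\gamma_i$ and the following statements.
\begin{itemize}
\item $C_{i+1}$ misses the first $i$-block.
\item For all $x,y$ with $\prev(x,y)\wedge\eq_i(x,y)$: the bits of $C_{i+1}$ at $x$
and $y$ differ iff all positions to the left of $x$ in its $i$-block are in $C_{i+1}$.
\item For all $x$: $x\in E_{i+1}$ iff $x\in E_i$ and the $i$-block of $x$ is contained
in $C_{i+1}$.
\end{itemize}
These hold iff, for each $a$, the $i$-block number $a$ spells $a\bmod2^{f_i}$ in
$C_{i+1}$ (least significant bit first, and truncated if the block is incomplete) and
$E_{i+1}$ is as claimed.

Let $\zero(x)$ be the horizontal property that the $i$-block of $x$ is the first one
or directly follows a position of $E_{i+1}$. Let $\eq_{i+1}(x,y)$ be
\begin{multline*}
\eq_i(x,y)\wedge(\zero(x)\leftrightarrow\zero(y))\wedge{}\\
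\forall x'\forall y'\big(\prev(x',x)\wedge\prev(y',y)\wedge\eq_i(x',y')
\rightarrow(C_{i+1}x'\leftrightarrow C_{i+1}y')\big).
\end{multline*}
The last two conjuncts say that the block numbers of $x$ and $y$ agree modulo
$2^{f_i}$. If one of $x,y$ is in the first block, $\zero$ checks this. Otherwise the
two preceding blocks, which are complete, are compared. Both new formulas are in
$\Pi^0_i(\Delta_1)$.
\end{proof}

\subsection{Assembling the Picture Languages}

Let $D_k$ be the set of pictures over the singleton alphabet whose length is divisible
by $f_k$.

\begin{proposition}\label{prop:D}
$D_k$ is $\Delta_k$-definable, and $\dy(D_k[m])=f_k(m)$.
\end{proposition}

\begin{proof}
To define $D_k$, quantify the counter sets existentially and assert $\gamma_k$ and that
the top right position is in $E_k$. To define the complement, assert instead that it is
not in $E_k$. Both formulas are in $\Sigma_k$. The least eventual period of $D_k[m]$ is
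$f_k(m)$, a power of two.
\end{proof}

The second witness expresses that a product of relations is non-empty. This is the
liveness problem of \cite{SS78}, which also underlies the witness in \cite{Mat12}. We
use a different encoding, over $\{0,1\}$.

A maximal interval of ones in the top row is a \emph{separator} if it has length one,
and a \emph{link} otherwise. Suppose there are $r$ separators. For $1\leq h\leq r$, the
$h$-th \emph{segment} is the part of the top row between the separators $h-1$ and $h$;
the first segment starts at the left border. Define
\[
R_h=\{(u\bmod f_k,\ v\bmod f_k)\mid [u,v]\text{ is a link in the $h$-th segment}\}.
\]
Let $L_k$ be the set of pictures with $r\geq1$ and $R_1\cdots R_r\neq\emptyset$.

\begin{proposition}\label{prop:L}
$L_k$ is $\Sigma_1(\Pi^0_{k-1}(\Delta_1))$-definable. Its complement $\overline{L_k}$ is
therefore $\Pi_k$-definable, and $\zd(\overline{L_k}[m])\geq f_k(m)$.
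\end{proposition}

\begin{proof}
The product is non-empty iff one can select a link $[u_h,v_h]$ in each segment so that
$v_h\equiv u_{h+1}\pmod{f_k}$ for all $h<r$. Quantify existentially the counter sets
and two unions of columns $U,V$. Assert $\gamma_k$ and the horizontal property that
$r\geq1$ and that $U$ and $V$ mark the first and last positions of one selected link per
segment.

If $k\geq2$, add the $\Pi^0_{k-1}(\Delta_1)$-formula saying that $\eq_k(x,y)$ holds
whenever $x\in V$ and $y$ is the next top-row position in $U$.

If $k=1$, quantify one more set $Y$. Assert that $Y$ agrees with $C_1$ on $U\cup V$ and
that $Yz\leftrightarrow Yz'$ for all positions with $S_2zz'$ and $z\notin U$. Then $Y$
has identical columns from $u_h+1$ to $u_{h+1}$, an interval containing $v_h$. So such a
$Y$ exists iff all the congruences hold.

For the last claim let $N=f_k(m)$. For $R\in B_N$ choose a picture $p_R$ of height $m$
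and length divisible by $N$ as follows. Its top row begins and ends with $0$. It contains
one link for each pair of $R$, with its ends in the respective residue classes, and after
these a single separator. The relations of $p_{R_1}\cdots p_{R_r}$ are then
$R_1,\dots,R_r$.
\end{proof}

\section{Non-Expressibility Results}\label{sec:nonexpr}

\subsection{Transition Relations and Pumpable Words}\label{sec:nfa}

We use the following bound. The version with free first-order variables is stated in
\cite[Section~4]{Mat12}.

\begin{theorem}[\cite{MT97}]\label{th:nfa}
For every $\Sigma_k$-formula $\theta$ there is $c$ such that, for all $m$, the marked
pictures of height $m$ that satisfy $\theta$ are accepted by a nondeterministic finite
automaton with at most $\exp_k(cm)$ states.
\end{theorem}

Let $\Theta$ be a finite non-empty set of $\Sigma_k$-formulas. For a given $m$, take the
disjoint union of their automata and let $Q$ be its state set. Then
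$1\leq|Q|\leq\exp_k(cm)$, where $c$ depends only on $\Theta$. For an unmarked picture $w$
of height $m$, let $\mu(w)\in B(Q)$ contain the pairs of states joined by a run on $w$.
Then $\mu(ww')=\mu(w)\mu(w')$.

A \emph{context} for $w$ and a formula is a pair $u,v$ of possibly empty pictures of the
height of $w$ that together carry the marks of the free first-order variables. We call $w$
\emph{pumpable} for $\theta$ if
\[
uw^sv\models\theta\ \Longrightarrow\ uw^{s+1}v\models\theta
\]
for all $s\geq1$ and all contexts $u,v$.

\begin{remark}\label{rem:pump}
Let $\theta\in\Theta$. If $\mu(w)\subseteq\mu(ww)$, then $\mu(w^s)\subseteq\mu(w^{s+1})$
for all $s\geq1$, so $w$ is pumpable for $\theta$. If $\mu(w)=\mu(ww)$, then $w$ is
pumpable for $\neg\theta$ as well.
\end{remark}

\subsection{Pumping Through a Quantifier Prefix}

The next lemma replaces the block product argument of \cite{Str94,Mat12}. It respects the
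direction of an implication, and its constants do not depend on the height.

\begin{lemma}\label{lem:pump}
Let $\varphi$ be built from a finite set $\Theta$ of formulas by $\wedge$, $\vee$, and
monotone regular quantifiers. There are $t,q\geq1$, depending only on $\varphi$, with the
following property. If $w$ is pumpable for every member of $\Theta$, then
\[
uw^sv\models\varphi\ \Longrightarrow\ uw^{s+q}v\models\varphi
\]
for all $s\geq t$ and all contexts $u,v$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For members of $\Theta$ take $t=q=1$. One may always increase
$t$ and replace $q$ by a multiple. So finitely many formulas have common constants, which
settles $\wedge$ and $\vee$.

Let $\varphi=\mathcal{Q}_Kz\,(\psi_1,\dots,\psi_r)$, let $t,q$ be common constants for the
$\psi_l$, and fix a deterministic automaton for $K$ with $b$ states. We show that
$t'=2t+bq$ and $q'=b!\,q$ work.

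Let $s\geq t'$ and $uw^sv\models\varphi$. Write the truth word as
$\xi\,\omega_1\cdots\omega_s\,\eta$, where $\omega_h$ belongs to the $h$-th copy of $w$.
Among the numbers $t,t+q,\dots,t+bq$ there are $i<j$ such that
$\xi\omega_1\cdots\omega_i$ and $\xi\omega_1\cdots\omega_j$ lead to the same state. Put
$d=j-i$. Then $q\mid d$, $d\mid q'$, $i\geq t$, and $s-j\geq t$. With $g=q'/d$ we get
\begin{equation}\label{eq:pumped}
\xi\,\omega_1\cdots\omega_i\,(\omega_{i+1}\cdots\omega_j)^{g+1}\,
\omega_{j+1}\cdots\omega_s\,\eta\ \in\ K.
\end{equation}
Compare the pictures
\[
p=(uw^i)\,w^d\,(w^{s-j}v),\qquad p'=(uw^i)\,(w^d)^{g+1}\,(w^{s-j}v)=uw^{s+q'}v.
\]
Map each position $z'$ of $p'$ to a position $z$ of $p$: the outer factors are mapped
identically, and each copy of $w^d$ is mapped onto the middle factor. The letter of
\eqref{eq:pumped} at $z'$ lists the truth values in $p$ at $z$.

We claim that if $\psi_l$ holds in $p$ at $z$, then it holds in $p'$ at $z'$. Mark $z$ in $p$
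and $z'$ in $p'$. If $z$ is in the first factor, then $p'$ arises from $p$ by lengthening the
unmarked stretch $w^{s-j}$ by $q'$ copies of $w$. If $z$ is in the last factor, the same holds
with the stretch $w^i$. If $z$ is in the middle, then both stretches are lengthened, each by a
multiple of $d$. Each stretch has at least $t$ copies and grows by a multiple of $q$. So the
claim follows from the induction hypothesis, applied to one stretch at a time.

Hence the truth word of $p'$ is componentwise at least the word \eqref{eq:pumped}. By
monotonicity it is in $K$.
\end{proof}

\subsection{Pumpable Elements in the Monoid of Binary Relations}\label{sec:relations}

For Theorem~\ref{th:zd} we need a word that is pumpable although pumping it turns an empty
product into a non-empty one. Throughout this subsection, $S$ is a finite semigroup,
$Q\neq\emptyset$, and $\mu:S\to B(Q)$ and $\beta:S\to B_N$ are semigroup homomorphisms with
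$\beta$ surjective.

\begin{proposition}\label{prop:rel}
Let $t\geq1$ and $N\geq t+8+7\log_2|Q|$. Then there are $u,w,v\in S$ such that
$\mu(w)\subseteq\mu(ww)$ and, for all $s\geq1$,
\[
\beta(uw^sv)=\emptyset\iff s<t.
\]
\end{proposition}

The counting of lost recurrent classes, the passage to smaller relation monoids, and the
amplification in Lemma~\ref{lem:halve} are due to \cite{OAI26a}, which builds on
\cite{OAI26b}. There they bound the size of two-way automata. We need a different conclusion,
and the one-way case allows a shorter argument with a better constant, so we give a full proof.

Every element of $S$ has an idempotent power. So a preimage of an idempotent under a
homomorphism can be chosen idempotent. For an idempotent $e$, the set $eSe$ is a monoid with
identity $e$, and the relation $\mu(e)$ is transitive. A state $p$ is \emph{recurrent} for $e$
if $(p,p)\in\mu(e)$. The recurrent states split into the \emph{classes} of $e$, where $p$ and
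$p'$ are in one class iff $(p,p'),(p',p)\in\mu(e)$.

An element $x\in eSe$ \emph{keeps} a class $C$ of $e$ if $(p,p)\in\mu(x)$ for some $p\in C$.
Since $x=exe$, this then holds for all $p\in C$. A class kept by two elements is kept by their
product. Let $\loss_e(x)$ be the number of classes that $x$ does not keep.

\begin{lemma}\label{lem:loss}
Let $e\in S$ be idempotent and $x\in eSe$.
\begin{enumerate}
\item If $\loss_e(x)=0$, then $\mu(e)\subseteq\mu(x)$.
\item If $f\in eSe$ is idempotent, then every class of $f$ contains a class of $e$, and
$\loss_f(fxf)\leq\loss_e(x)$.
\item If $g,h\in eSe$ and $gh=hg=e$, then $\loss_e(hxg)\leq\loss_e(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair $(p,p')\in\mu(e)=\mu(e)^{|Q|+2}$ is joined by a $\mu(e)$-path with a repeated inner
state. So
\begin{equation}\label{eq:rec}
\text{there is $r$, recurrent for $e$, with }(p,r),(r,p')\in\mu(e).
\end{equation}

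(1) Here $(r,r)\in\mu(x)$, so $(p,p')\in\mu(exe)=\mu(x)$.

(2) Let $p$ be recurrent for $f$. Since $f=ef$, there is $p'$ with $(p,p')\in\mu(e)$ and
$(p',p)\in\mu(f)$. Choose $r$ as in \eqref{eq:rec}. Every $r'$ in the $e$-class of $r$ satisfies
$(p,r')\in\mu(fe)=\mu(f)$ and $(r',p)\in\mu(ef)=\mu(f)$. So this $e$-class lies in the $f$-class
of $p$. If $x$ keeps it, then $(r,r)\in\mu(fxf)$, so $fxf$ keeps the $f$-class. Distinct
$f$-classes are disjoint, and the inequality follows.

(3) For each class choose a member $p$, and then $p'$ with $(p,p')\in\mu(g)$ and
$(p',p)\in\mu(h)$. Then $(p',p')\in\mu(hg)=\mu(e)$. If $p_1'$ and $p_2'$ are in one class, then so
are $p_1$ and $p_2$, because $geh=e$. So $p\mapsto p'$ induces a permutation of the classes. If $x$
keeps the class of $p$, then $hxg$ keeps the class of $p'$.
\end{proof}

A \emph{frame} $(e,H,\alpha)$ consists of an idempotent $e\in S$, a finite non-empty set $H$ of
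\emph{points}, and a surjective homomorphism $\alpha:eSe\to B(H)$ such that
\[
\alpha(x)=\emptyset\iff\beta(x)=\emptyset\qquad(x\in eSe).
\]
It is \emph{tight} if every element that $\alpha$ maps to a permutation is invertible in $eSe$.

\begin{lemma}\label{lem:restrict}
Let $(e,H,\alpha)$ be a frame, $f\in eSe$ an idempotent, and $H'$ a non-empty subset of $H$ with
$\alpha(f)\cap(H'\times H')=I_{H'}$. Then there is a tight frame $(e',H',\alpha')$ with $e'\in fSf$ and
\[
\alpha'(e'xe')=\alpha(x)\cap(H'\times H')\qquad\text{for all }x\in fSf.
\]
\end{lemma}

\begin{proof}
Put $F=\alpha(f)$, $J=I_{H'}$, and $P=FJF$. From $F^2=F$ and $JFJ=J$ we obtain
\[
P^2=P=FPF,\quad JP=JF,\quad PJ=FJ,\quad JPJ=J,\quad PJP=P.
\]
By the last two identities, $R\mapsto JRJ$ is an isomorphism from $P\,B(H)\,P$ onto $B(H')$, with
inverse $R\mapsto PRP$. It maps $\emptyset$ to $\emptyset$.

Among the idempotents $e'\in fSf$ with $\alpha(e')=P$, choose one with $|e'Se'|$ minimal. Then
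$\alpha(e'Se')=P\,B(H)\,P$, so $\alpha'(y)=J\alpha(y)J$ defines a frame $(e',H',\alpha')$. For
$x\in fSf$ we have
\[
\alpha'(e'xe')=JP\alpha(x)PJ=JF\alpha(x)FJ=J\alpha(x)J.
\]
Let $\alpha'(g)$ be a permutation, and let $g'$ be the idempotent power of $g$. Then $\alpha'(g')=J$,
so $\alpha(g')=P$. By minimality, the inclusion $g'Sg'\subseteq e'Se'$ is an equality. Comparing
identities gives $g'=e'$, so $g$ is invertible.
\end{proof}

For distinct $a,b\in H$ put $T_{ab}=I_H\cup\{(a,b)\}$. The \emph{cost} of a tight frame with at least
two points is the least value of $\loss_e(x)$ such that $\alpha(x)$ has the form $T_{ab}$. It is at
most $|Q|$. Any two relations $T_{ab}$ are conjugate under a permutation of $H$. By tightness and
Lemma~\ref{lem:loss}(3), \emph{every} $T_{ab}$ therefore has a preimage whose loss is the cost.

\begin{lemma}\label{lem:halve}
If a tight frame has $h\geq9$ points and cost $\ell$, then some tight frame has $h-7$ points and cost at
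most $\ell/2$.
\end{lemma}

\begin{proof}
Let the frame be $(e,H,\alpha)$. Choose disjoint four-element sets $A,A'\subseteq H$ and a point $c$
outside both. For $a\in A$ and $b\in A'$ choose preimages $x_a$ of $T_{ac}$ and $y_b$ of $T_{cb}$ with
loss $\ell$. Call a class of $e$ \emph{stable} if all eight elements keep it. At most $8\ell$ classes are
not stable.

Put $H_0=H\setminus\{c\}$, and list $A\times A'$ as $(a_1,b_1),\dots,(a_{16},b_{16})$. Let $e_0\in eSe$ be
an idempotent with $\alpha(e_0)=I_{H_0}$. Let $e_i$ be the idempotent power of
$e_{i-1}x_{a_i}y_{b_i}e_{i-1}$. By induction,
\begin{equation}\label{eq:chain}
\alpha(e_i)=I_{H_0}\cup\{(a_1,b_1),\dots,(a_i,b_i)\}.
\end{equation}
Indeed, $T_{ac}T_{cb}=I_H\cup\{(a,c),(c,b),(a,b)\}$, the outer factors remove the pairs involving $c$, and
no two pairs from $A\times A'$ compose.

Call a class of $e_i$ \emph{weak} if it contains no stable class of $e$, and let $\nu_i$ be the number of
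weak classes of $e_i$. By Lemma~\ref{lem:loss}(2), $\nu_0\leq8\ell$.

A class of $e_{i-1}$ that is not weak contains a state $p$ such that $(p,p)$ lies in $\mu(e_{i-1})$,
$\mu(x_{a_i})$, and $\mu(y_{b_i})$. So $e_i$ keeps this class. Hence exactly
$\nu_{i-1}-\loss_{e_{i-1}}(e_i)$ weak classes of $e_{i-1}$ are kept by $e_i$. On the other hand, each weak
class of $e_i$ contains a class of $e_{i-1}$, by Lemma~\ref{lem:loss}(2). That class is weak, and it is kept
by $e_i$ because its states are recurrent for $e_i$. Therefore
\[
\nu_i\leq\nu_{i-1}-\loss_{e_{i-1}}(e_i).
\]
So the sixteen losses sum to at most $8\ell$, and $\loss_{e_{i-1}}(e_i)\leq\ell/2$ for some $i$.

Let $H'=(H_0\setminus(A\cup A'))\cup\{a_i,b_i\}$, which has $h-7$ points. By \eqref{eq:chain}, the
restrictions of $\alpha(e_{i-1})$ and $\alpha(e_i)$ to $H'$ are $I_{H'}$ and $I_{H'}\cup\{(a_i,b_i)\}$.
Lemma~\ref{lem:restrict} with $f=e_{i-1}$ yields a tight frame $(e',H',\alpha')$ in which $e'e_ie'$ is mapped
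to the latter relation. By Lemma~\ref{lem:loss}(2), $\loss_{e'}(e'e_ie')\leq\ell/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
An idempotent preimage of the identity of $B_N$, together with the restriction of $\beta$, gives a frame with
$N$ points. Lemma~\ref{lem:restrict} gives a tight one with the same points. Apply Lemma~\ref{lem:halve}
$\lfloor\log_2|Q|\rfloor+1$ times. The result is a tight frame $(e,H,\alpha)$ of cost $0$ that has distinct
points $a_0,\dots,a_t$.

For $1\leq j\leq t$ choose a preimage $w_j$ of $T_{a_{j-1}a_j}$ with loss $0$, and put $w=w_t\cdots w_1$. In
this order no two of the added pairs compose, so
\[
\alpha(w)=I_H\cup\{(a_0,a_1),\dots,(a_{t-1},a_t)\}.
\]
Since $\loss_e(w)=0$, we have $\mu(e)\subseteq\mu(w)$, and hence $\mu(w)=\mu(w)\mu(e)\subseteq\mu(ww)$. Let $u$
and $v$ be preimages of $\{(a_0,a_0)\}$ and $\{(a_t,a_t)\}$. Then $\alpha(uw^sv)$ is empty iff $s<t$, and the same
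holds for $\beta(uw^sv)$.
\end{proof}

\subsection{Using the Two Measures}

\begin{proof}[Proof of Theorem~\ref{th:zd}]
The claim about $\Pi_k$ is Proposition~\ref{prop:L}. Let $L$ be defined by a formula $\varphi$ built from a finite
set $\Theta\subseteq\Sigma_k$ by $\wedge$, $\vee$, and monotone regular quantifiers. Take $t,q$ from
Lemma~\ref{lem:pump}. Fix $m$, and take $Q$ and $\mu$ from Section~\ref{sec:nfa}.

Suppose that words $p_R$ ($R\in B_N$) witness $\zd(L[m])\geq N$ with $N\geq t+9+7\log_2|Q|$. Let $S$ be the
subsemigroup of $B(Q)\times B_N$ generated by the pairs $(\mu(p_R),R)$. Apply Proposition~\ref{prop:rel} to the two
projections, with $t+1$ in place of $t$. Represent the resulting elements by non-empty concatenations $u,w,v$ of
words $p_R$. Then $\mu(w)\subseteq\mu(ww)$, and for $s\geq1$,
\[
uw^sv\in L\iff s\leq t.
\]
By Remark~\ref{rem:pump} and Lemma~\ref{lem:pump}, $uw^tv\in L$ implies $uw^{t+q}v\in L$, a contradiction. Hence
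\[
\zd(L[m])<t+9+7\exp_{k-1}(cm),
\]
where $t$ and $c$ are independent of $m$.
\end{proof}

The second proof uses the classical fact that the period of a unary automaton with $n$ states divides
$\mathrm{lcm}(1,\dots,n)$, cf.\ \cite{Chr86}. This number is exponential in $n$, but its prime power divisors are at
most $n$.

\begin{proof}[Proof of Theorem~\ref{th:dp}]
The claim about $\Delta_k$ is Proposition~\ref{prop:D}. Let $L$ be defined by $\varphi\in\Reg(\Theta)$ with
$\Theta\subseteq\Sigma_k$ finite. By Remark~\ref{rem:neg}, Lemma~\ref{lem:pump} applies to both $\varphi$ and
$\neg\varphi$, with the members of $\Theta$ and their negations as basic formulas. Let $t,q$ be common constants.

Fix $m$, let $a$ be the only column of height $m$, and take $Q$ and $\mu$ from Section~\ref{sec:nfa}. Put
$\Lambda=\mathrm{lcm}(1,\dots,|Q|)$. A run with at least $|Q|$ steps contains a loop of length at most $|Q|$. Repeating
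that loop lengthens the run by exactly $\Lambda$. Thus
\[
\mu(a^{\Lambda})\subseteq\mu(a^{2\Lambda})\subseteq\mu(a^{3\Lambda})\subseteq\cdots.
\]
This chain becomes stationary. So for a large \emph{odd} $j$, the word $w=a^{j\Lambda}$ satisfies $\mu(w)=\mu(ww)$.

By Remark~\ref{rem:pump} and Lemma~\ref{lem:pump}, $a^iw^s\in L$ iff $a^iw^{s+q}\in L$, for all $i\geq0$ and
$s\geq t$. Hence $qj\Lambda$ is an eventual period of $L[m]$, and the least eventual period divides it. The largest power
of two dividing $\Lambda$ is at most $|Q|$. Therefore $\dy(L[m])\leq q\exp_k(cm)$.
\end{proof}

\section{One More Block of Set Quantifiers}\label{sec:limit}

This section proves Theorem~\ref{th:limit}. We need the following theorem of Lynch; see also \cite{GO98}.

\begin{theorem}[\cite{Lyn82}]\label{th:lynch}
Every word language in $\NTIME(n)$ is definable by an existential monadic second-order sentence that may use the
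addition relation on positions.
\end{theorem}

The counters of Lemma~\ref{lem:count} provide addition on stretches of a picture.

\begin{lemma}\label{lem:add}
For each $i\geq1$ there is an $\FO(\Delta_1)$-formula $\add_i(x,y,z)$ that, under every assignment satisfying
$\gamma_i$, holds for top-row positions iff $x+y\equiv z\pmod{f_i}$.
\end{lemma}

\begin{proof}
Binary addition, with or without an incoming carry, is first-order definable from the bits and the order of the bit
positions. For $i=1$ the bits are in the columns of $C_1$. We index them by the positions of the leftmost column and use
Remark~\ref{rem:unique}.

For the induction step, first suppose that there is only one $i$-block. Then $x+y\equiv z\pmod{f_{i+1}}$ iff
$\add_i(x,y,z)$ and $x\leq z$.

Otherwise the first $i$-block is complete, and we use it to index bits. Write $x=a_xf_i+r_x$ with $0\leq r_x<f_i$. Then
$r_x$ is the position of the first block that is $\eq_i$-related to $x$. The bits of $a_x\bmod2^{f_i}$ are definable as
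well. They are zero if $x$ is in the first block. If not, they arise by incrementing the number that $C_{i+1}$ spells in
the preceding, complete block, whose bits are located by $\eq_i$. Now $x+y\equiv z\pmod{f_{i+1}}$ iff $\add_i(x,y,z)$ and
\[
a_x+a_y+\delta\equiv a_z\pmod{2^{f_i}},
\]
where $\delta=1$ if $r_z<r_x$ and $\delta=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
(1) Encode a 3-CNF with $n$ occurrences of literals by a picture of length $n$ and height $O(\log n)$. Each column holds
the binary name of a variable and a sign, and the columns are grouped into consecutive triples. Unsatisfiability is
MSO-definable, because a truth assignment is a set of top-row positions that treats columns with equal names alike.

By \cite{GRST96}, every $\Sigma_1$-formula is equivalent to a tiling system. On pictures of height $O(\log n)$ it can
therefore be evaluated in polynomial time, by computing the set of admissible tilings of each column from left to right.
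Hence $\FO(\Sigma_1)$-formulas can be evaluated in polynomial time on these pictures, and
$\Sigma_1(\FO(\Sigma_1))$-formulas in $\NP$. A definition of unsatisfiability in the latter class would give
$\NP=\mathrm{co}\NP$.

\medskip
(2) Let $L$ be MSO-definable. The class $\Sigma_1(\FO(\Delta_1))$ is closed under union and under transposition of
pictures. So it suffices to define the pictures of $L$ whose height $m$ is at most their length $n$. We quantify the main
diagonal existentially; it is determined by a first-order condition, and it reaches the bottom row iff $m\leq n$.

\emph{Cutting the picture.} By Theorem~\ref{th:nfa} and the subset construction, there is $k$ such that each $L[m]$ has a
deterministic automaton with at most $N=f_k(m)$ states. Write $u\sim u'$ if $uv\in L\Leftrightarrow u'v\in L$ for all $v$ of
height $m$ and length less than $N$. This is the Nerode equivalence of $L[m]$, and each of its classes has a member of length
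less than $N$.

Quantify counter sets satisfying $\gamma_{k+1}$. Cut the picture as $p=p_1\cdots p_r$, where $p_1,\dots,p_{r-1}$ have length
$N$ and $p_r$ has length between $N$ and $2N-1$. If $n<2N$, put $r=1$. The starting columns of the pieces and the parity of
their indices are horizontal properties, given $E_k$. Now $p\in L$ iff there are words $u_1,\dots,u_r$, with $u_1$ empty and
each $u_h$ no longer than $p_h$, such that
\begin{equation}\label{eq:windows}
u_hp_h\sim u_{h+1}\quad(h<r),\qquad u_rp_r\in L.
\end{equation}
We store $u_h$ in further existentially quantified sets on the first columns of $p_h$, with one set indicating the columns used.

\emph{The local conditions are in linear time.} The $h$-th \emph{window} is $p_hp_{h+1}$ if $h<r$, and $p_r$ if $h=r$. List its
positions column by column, including the stored bits and flags for the beginnings of columns and pieces. The $h$-th condition in
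\eqref{eq:windows}, together with the correct format of the stored words, is a property of this list. It is described by one word
language $T$, independent of $h$ and $m$.

An alternating machine decides $T$ in linear time with a bounded number of alternations. It chooses $v$ universally and evaluates
the MSO definition of $L$ on pictures whose size is linear in that of the window. Each quantified variable is a bit string of linear
length, and atomic formulas take linear time. As $\NTIME(n)$ is assumed to be closed under complement, the alternations can be removed
one at a time. So $T\in\NTIME(n)$. By Theorem~\ref{th:lynch}, $T$ is defined by a sentence $\exists\overline Z\,\tau$, where $\tau$ is
first-order with addition.

\emph{Returning to the picture.} Windows have length less than $3N<f_{k+1}$. On the first $(k+1)$-block, $x+y=z$ is expressed by
$\add_{k+1}(x,y,z)\wedge x\leq z$. Consider a position in row $a$ and column $j$ of a window that starts in column $j_0$. Its index in
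the list is $(j-j_0)m+a$. Both digits $j-j_0$ and $a$ are $\FO(\Delta_1)$-definable as positions of the first $(k+1)$-block: the former
by $\add_{k+1}$, and the latter by means of the diagonal. Adding indices is two-digit addition with a carry, so it is
$\FO(\Delta_1)$-definable too.

Thus an $\FO(\Delta_1)$-formula says that $\tau$ holds in the window starting at a given column. Windows whose indices have the same
parity are disjoint. So it suffices to quantify two copies of $\overline Z$ existentially, one for each parity, and to assert that $u_1$
is empty and that $\tau$ holds in every window. The resulting formula is in $\Sigma_1(\FO(\Delta_1))$.
\end{proof}

\section{Conclusion}

Over pictures, a first-order prefix cannot change the type of the leading set quantifier block, and it cannot make up for a missing block.
This determines all inclusions between the classes $\Delta_k$, $\Sigma_k$, $\Pi_k$, $\BC(\Sigma_k)$ and their positive first-order closures
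(Corollary~\ref{cor:all}). Since $\FO(\Delta_1)\subseteq\FO^+(\Sigma_1)$, Theorem~\ref{th:limit} shows that extending our lower bounds to
$\Sigma_1(\FO^+(\Sigma_1))$ would prove that $\NTIME(n)$ is not closed under complement.

\subsection{Remarks on the Height Fragment Technique}

The two measures avoid the two limitations of group complexity.
\begin{itemize}
\item Zero-test dimension is sensitive to complementation. A deterministic automaton with $2^N$ states tests products in $B_N$ for emptiness.
The proof of Theorem~\ref{th:zd} shows that nondeterministic automata under a fixed monotone prefix still need $2^{N/7-O(1)}$ states.
\item Dyadic period is meaningful over a singleton alphabet. Each quantifier of the prefix can enlarge the bound on it by only a constant factor.
\end{itemize}
Problem~5.3 of \cite{Mat12} asks for separations that hold for graphs but not for pictures, or that are beyond the height fragment technique.
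Our results show that the separations of Theorem~\ref{th:kl} are of neither kind.

\subsection{Open Questions}

The proof of Theorem~\ref{th:zd} needs non-commuting words, and hence two letters.

\begin{problem}
Is $\Pi_k$ contained in $\FO^+(\Sigma_k)$ over the singleton alphabet?
\end{problem}

Our measures also leave open the intersection of the two middle classes in Figure~\ref{fig:hasse}.

\begin{problem}
Is $\FO^+(\Sigma_k)\cap\FO^+(\Pi_k)$ larger than $\FO(\Delta_k)$ over pictures?
\end{problem}

Finally, the second part of Theorem~\ref{th:limit} relies on the grid structure. We do not know whether a similar obstacle exists for separating
MSO from $\Sigma_1(\FO(\Sigma_1))$ over arbitrary graphs.

\end{document}
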